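\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}
\def\Mat{\operatorname{Mat}}
\def\tr{\operatorname{tr}}
\def\Frob{\operatorname{Frob}}
\def\rad{\operatorname{rad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the effective version of Serre's open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayle and Wang proved, under the generalized Riemann hypothesis, that the mod $\ell$
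Galois representation of a non-CM elliptic curve $E/\Q$ of conductor $N_E$ is
surjective for all primes $\ell > 964\log\rad(2N_E)+5760$. We give a short proof of
their theorem, with smaller constants. It replaces their effective isogeny theorem by
a direct computation with the $2$-adic representation of $E$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N_E$ and put
$G_\Q \coloneqq \Gal(\overline{\Q}/\Q)$. For each prime $\ell$, the action of $G_\Q$
on the $\ell$-torsion and on the $\ell$-adic Tate module of $E$ defines representations
\[
\bar\rho_{E,\ell}\colon G_\Q \longrightarrow \GL_2(\F_\ell)
\quad\text{and}\quad
\rho_{E,\ell}\colon G_\Q \longrightarrow \GL_2(\Z_\ell)
\]
with cyclotomic determinant. Both are unramified at every prime $p\nmid \ell N_E$. At
such a prime, $\tr\rho_{E,\ell}(\Frob_p)$ is the integer
$a_p(E)\coloneqq p+1-\#E(\F_p)$, which obeys the Hasse bound $|a_p(E)|\le 2\sqrt p$.
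These standard facts may be found in \cite{Si2009}.

Throughout, $E$ has no complex multiplication over $\overline{\Q}$. Serre
\cite{Se1972} showed that $\bar\rho_{E,\ell}$ then fails to be surjective for only
finitely many $\ell$. We write $c(E)$ for the largest such prime, with $c(E)=1$ if
there is none. Serre's uniformity question asks whether $c(E)$ is always at most $37$.
Turcas \cite{Tu2026} has deduced an ineffective uniform bound from the Bombieri--Lang
conjecture, and reports in \cite[\S1.4]{Tu2026} on an announcement by Alp\"oge of the
bound $2^{2^{161}}$. Neither statement implies the bounds considered here.
Unconditional bounds that depend on $E$ go back to Masser and W\"ustholz
\cite{MW1993}, in terms of the height, and to Kraus \cite{Kr1995} and Cojocaru
\cite{Co2005}, in terms of the conductor.

Let GRH denote the Riemann hypothesis for all Dedekind zeta functions, and let $\rad n$
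be the product of the primes dividing $n$. Under GRH, Serre
\cite[Th\'eor\`eme 22]{Se1981} bounded $c(E)$ by a constant times $\log\rad(2N_E)$,
up to a power of $\log\log$. He later indicated that an idea of Faltings removes this
extra factor \cite[Note 632.6]{Se1986}. Larson and Vaintrob \cite{LV2014} removed it by
another method, which works over any number field but gives an ineffective constant.
Mayle and Wang \cite[Theorem 1]{MW2024} carried out Serre's suggestion and obtained,
still under GRH, the explicit bound
\begin{equation}\label{MW-bound}
c(E)\le 964\log\rad(2N_E)+5760.
\end{equation}
Chen and Swidinsky \cite{CS2025} lowered the two constants to $446$ and $2254$ by
supplementing that argument with computer calculations and with the classification of
$2$-adic images by Rouse and Zureick-Brown.

Our purpose is to give a simpler proof of \eqref{MW-bound}. It yields a little more.

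\begin{theorem}\label{main-thrm}
Under GRH, every elliptic curve $E/\Q$ without complex multiplication satisfies
\[
c(E)\le 412\log\rad(2N_E)+5014.
\]
In particular, \eqref{MW-bound} holds.
\end{theorem}

As in \cite[\S8.4]{Se1981}, a large nonsurjective prime $\ell$ determines a quadratic
character $\chi$ such that $\ell\mid a_p(E)$ whenever $p\nmid \ell N_E$ and
$\chi(\Frob_p)=-1$. If moreover $a_p(E)\neq0$, then $\ell\le2\sqrt p$. The problem is
to find a small prime $p$ of this kind, and we solve it with the following explicit
sharpening of \cite[Lemme 19]{Se1981}.

\begin{theorem}\label{thrm-nonzero}
Suppose that GRH holds and that $E/\Q$ has no complex multiplication. Let $m$ be a
squarefree positive multiple of $\rad(2N_E)$, and let $\chi\colon G_\Q\to\{\pm1\}$ be a
nontrivial continuous character that is unramified at all primes not dividing $m$. Then
some prime $p\nmid m$ satisfies
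\[
\chi(\Frob_p)=-1,\qquad a_p(E)\neq 0,\qquad \sqrt p\le 192\log m+869.
\]
\end{theorem}

The proofs in \cite{MW2024,CS2025} find $p$ indirectly. They twist $E$ by $\chi$ and
establish an effective isogeny theorem to tell the two curves apart. In \cite{MW2024}
this involves a $\Z_2$-algebra of rank up to $8$ and a number field of degree up to
$384$. We work with $E$ alone and study the trace of $\rho_{E,2}$ on a single coset of
an open normal subgroup $H\subseteq\ker\chi$. It is controlled by the algebra spanned
by $\rho_{E,2}(H)$, which has rank $4$ and leads to a field of degree at most $48$.

The twist, the isogeny theorem, and the density theorem for supersingular primes that
shows the twist is not isogenous to $E$ are therefore not needed. The small degree also
leaves room for two further economies. We use one uniform inequality of Bach and
Sorenson, with no case analysis of their tables, and we allow $\ell$ to divide $m$, which
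avoids the study of ramification at $\ell$. Finally, like Serre, we treat split and
non-split Cartan subgroups together, so the theorem of Bilu, Parent, and Rebolledo used
in \cite{MW2024} is not required either.

Sections \ref{image-sec} and \ref{cdt-sec} collect what we need about mod $\ell$ images
and about the Chebotarev density theorem. Theorem \ref{thrm-nonzero} is proved in
\S\ref{trace-sec}, and Theorem \ref{main-thrm} is deduced from it in \S\ref{main-sec}.

We end by recording the ideas that are borrowed. Reducing the algebra spanned by a
Galois image modulo a prime is due to Faltings \cite[\S6]{Fa1983}. Combining this with a
trace of least valuation is due to Serre; see \cite[Theorem 4.7]{BK2016} and
\cite[Proposition 12]{MW2024}. Our Proposition \ref{prop-coset} adapts their argument
from a pair of representations to a coset. From \cite{MW2024} we take the use of the
Bach--Sorenson theorem, the adjunction of $\sqrt m$ to exclude the primes dividing $m$,
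and the observation that the degrees involved have no prime factor larger than $3$. We
do not reprove their isogeny theorem \cite[Theorem 2]{MW2024}, which applies to
arbitrary pairs of non-CM curves.

\section{Images of mod $\ell$ Galois representations}\label{image-sec}

Let $\ell$ be an odd prime. A \emph{Cartan subgroup} $\mathcal C\subseteq\GL_2(\F_\ell)$
is the unit group of a subalgebra of $\Mat_2(\F_\ell)$ isomorphic to
$\F_\ell\times\F_\ell$ (the \emph{split} case) or to $\F_{\ell^2}$ (the \emph{non-split}
case). It has index $2$ in its normalizer $\mathcal C^+$. In a suitable basis over
$\F_{\ell^2}$, the elements of $\mathcal C$ are diagonal and those of
$\mathcal C^+\setminus\mathcal C$ are antidiagonal. In particular, the latter have trace
zero. We quote three classical results.

\begin{theorem}\label{classical}
Let $\ell>37$ be prime and let $E/\Q$ have no complex multiplication.
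\begin{enumerate}
\item \textup{(Dickson; see \cite[\S2]{Se1972})} A subgroup of $\GL_2(\F_\ell)$ that
does not contain $\SL_2(\F_\ell)$ stabilizes a line in $\F_\ell^2$, or lies in the
normalizer of a Cartan subgroup, or has image $A_4$, $S_4$, or $A_5$ in
$\PGL_2(\F_\ell)$.
\item \textup{(Mazur \cite{Ma1978})} The group $\bar\rho_{E,\ell}(G_\Q)$ stabilizes no
line in $\F_\ell^2$.
\item \textup{(Serre \cite[Lemme 18]{Se1981})} The image of $\bar\rho_{E,\ell}(G_\Q)$ in
$\PGL_2(\F_\ell)$ is not $A_4$, $S_4$, or $A_5$.
\end{enumerate}
\end{theorem}

They produce Serre's quadratic character.

\begin{lemma}\label{lem-character}
If $\ell>37$ and $\bar\rho_{E,\ell}$ is not surjective, then there is a nontrivial
character $\chi\colon G_\Q\to\{\pm1\}$, factoring through $\bar\rho_{E,\ell}$, such that
$\tr\bar\rho_{E,\ell}(g)=0$ whenever $\chi(g)=-1$.
\end{lemma}

\begin{proof}
The determinant maps $G\coloneqq\bar\rho_{E,\ell}(G_\Q)$ onto $\F_\ell^\times$, so $G$
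does not contain $\SL_2(\F_\ell)$. By Theorem \ref{classical}, we have
$G\subseteq\mathcal C^+$ for some Cartan subgroup $\mathcal C$. If $\mathcal C$ is split,
then $G\not\subseteq\mathcal C$ because $G$ stabilizes no line. If $\mathcal C$ is
non-split, then the eigenvalues of each of its elements have the form
$\lambda,\lambda^\ell$. Complex conjugation has eigenvalues $1,-1$, so again
$G\not\subseteq\mathcal C$. Take $\chi$ to be the composite
$G_\Q\to\mathcal C^+/\mathcal C\cong\{\pm1\}$.
\end{proof}

\section{The least prime in the Chebotarev density theorem}\label{cdt-sec}

Write $d_L$ for the absolute value of the discriminant of a number field $L$. Our only
use of GRH is through the following result.

\begin{theorem}[{Bach and Sorenson \cite[Theorem 5.1]{BS1996}}]\label{effective-cdt}
Suppose that GRH holds. Let $L/\Q$ be Galois of finite degree $n>1$ and let
$\sigma\in\Gal(L/\Q)$. Then $\sigma$ is a Frobenius element at some prime $p$ that is
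unramified in $L$ and satisfies
\[
\sqrt p\le 4\log d_L+2.5\,n+5.
\]
\end{theorem}

To bound the discriminant, a crude form of \cite[Proposition 6]{Se1981} is enough.

\begin{lemma}\label{lem-disc}
If $L/\Q$ is Galois of degree $n$ and every prime that ramifies in $L$ divides the
positive integer $m$, then $d_L\le (mn)^n$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a prime of $L$ with ramification index $e>1$. Its exponent in the
different is at most $e-1+v_{\mathfrak p}(e)$ by \cite[Theorem III.2.6]{Ne1999}. This is
less than $v_{\mathfrak p}(mn)$, since $e\le v_{\mathfrak p}(m)$ and $e\mid n$. So the
different divides $mn$, and the lemma follows on taking norms.
\end{proof}

\section{An effective nonvanishing theorem for Frobenius traces}\label{trace-sec}

We first show that the condition $a_p(E)\neq0$ can be added to any Chebotarev condition
at the cost of a factor of $12$ in the degree. We then apply Theorem
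\ref{effective-cdt}.

\subsection{Traces on a coset}

We use the following qualitative theorem, for the prime $2$ only. No bound on the index
is needed.

\begin{theorem}[{Serre \cite[Chapter IV, \S2.2]{Se1968}}]\label{two-adic}
If $E/\Q$ has no complex multiplication and $F$ is a number field, then
$\rho_{E,2}(\Gal(\overline{\Q}/F))$ is open in $\GL_2(\Z_2)$.
\end{theorem}

\begin{proposition}\label{prop-coset}
Let $F/\Q$ be a finite Galois extension and let $\tau\in\Gal(F/\Q)$. Then $\tau$ extends
to an automorphism $\sigma$ of a Galois number field $L\supseteq F$ such that
\begin{enumerate}
\item\label{part-degree} $L\subseteq F(E[2^\infty])$ and $[L:F]\le 12$, and
\item\label{part-trace} $\tr\rho_{E,2}(g)\neq0$ for every $g\in G_\Q$ with $g|_L=\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\rho\coloneqq\rho_{E,2}$ and $H\coloneqq\Gal(\overline{\Q}/F)$. The $\Z_2$-span
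$A$ of $\rho(H)$ is a subring of $\Mat_2(\Z_2)$. By Theorem \ref{two-adic}, the group
$\rho(H)$ contains $I+2^k\Mat_2(\Z_2)$ for some $k\geq1$, so
$A\supseteq 2^k\Mat_2(\Z_2)$. Let
\[
U\coloneqq\{h\in H:\rho(h)\in I+2A\}
\]
be the kernel of the homomorphism $H\to(A/2A)^\times$. Since $H$ is normal in $G_\Q$,
conjugation by $\rho(G_\Q)$ preserves $A$, so $U$ is normal in $G_\Q$ too. Moreover, $U$
contains every $h\in H$ with $\rho(h)\equiv I\pmod{2^{k+1}}$. Hence
$U=\Gal(\overline{\Q}/L)$ for a Galois number field $L$ between $F$ and $F(E[2^{k+1}])$,
and $[L:F]$ divides $\#\GL_2(\Z/2^{k+1}\Z)=6\cdot16^k$. As $A$ is free of rank $4$, the
ring $A/2A$ has $16$ elements, so $[L:F]\le15$. None of $13,14,15$ divides $6\cdot16^k$,
and (\ref{part-degree}) follows.

Among the elements of $G_\Q$ that extend $\tau$, choose $g_0$ so that
$t\coloneqq\tr\rho(g_0)$ has the least possible $2$-adic valuation, and put
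$\sigma\coloneqq g_0|_L$. Then $\tr\rho(g_0h)\in t\Z_2$ for all $h\in H$. By linearity,
\[
\tr(\rho(g_0)a)\in t\Z_2\qquad\text{for all }a\in A.
\]
Taking $a=2^k\rho(g_0)^{-1}$ shows that $t\neq0$. If $g|_L=\sigma$, then $g\in g_0U$, so
$\rho(g)=\rho(g_0)(I+2a)$ for some $a\in A$. Therefore
\[
\tr\rho(g)=t+2\tr(\rho(g_0)a)\in t(1+2\Z_2),
\]
which proves (\ref{part-trace}).
\end{proof}

\subsection{A small prime with nonzero trace}

\begin{proof}[Proof of Theorem \ref{thrm-nonzero}]
Let $K$ be the quadratic field cut out by $\chi$. Put $F\coloneqq K(\sqrt m)$ and choose
$\tau\in\Gal(F/\Q)$ that is nontrivial on $K$. Proposition \ref{prop-coset} supplies $L$
and $\sigma$, with $[L:\Q]\le 4\cdot12=48$. The fields $K$, $\Q(\sqrt m)$, and
$\Q(E[2^\infty])$ are unramified at the primes not dividing $m$, and hence so is $L$. By
Theorem \ref{effective-cdt} and Lemma \ref{lem-disc}, there are a prime $p$ unramified in
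$L$ and a Frobenius element $\Frob_p\in G_\Q$ with $\Frob_p|_L=\sigma$ and
\[
\sqrt p\le 4\cdot48\log(48m)+2.5\cdot48+5\le 192\log m+869.
\]
Every prime factor of $m$ ramifies in $\Q(\sqrt m)\subseteq L$, so $p\nmid m$. Since
$\sigma$ is nontrivial on $K$, we have $\chi(\Frob_p)=-1$. Finally,
$a_p(E)=\tr\rho_{E,2}(\Frob_p)\neq0$ by Proposition \ref{prop-coset}(\ref{part-trace}).
\end{proof}

\section{Bounding the nonsurjective primes}\label{main-sec}

\subsection{End of the proof}

Put $R\coloneqq\rad(2N_E)$.

\begin{proof}[Proof of Theorem \ref{main-thrm}]
It suffices to bound a prime $\ell>37$ at which $\bar\rho_{E,\ell}$ is not surjective.
The character $\chi$ of Lemma \ref{lem-character} factors through $\bar\rho_{E,\ell}$, so
it is unramified at the primes not dividing $m\coloneqq\rad(\ell R)$. Let $p$ be the
prime given by Theorem \ref{thrm-nonzero}. Since $p\nmid\ell N_E$ and
$\chi(\Frob_p)=-1$, Lemma \ref{lem-character} shows that $\ell$ divides the nonzero
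integer $a_p(E)$. Hence
\begin{equation}\label{final}
\ell\le|a_p(E)|\le2\sqrt p\le384\log m+1738.
\end{equation}
Now $\log m\le\log R+\log\ell$, and the inequality $\log x\le x-1$ at $x=\ell/5760$ gives
$384\log\ell\le\ell/15+2941$. Substituting into \eqref{final} and rearranging,
\[
\ell\le\tfrac{15}{14}\,(384\log R+4679)\le412\log R+5014. \qedhere
\]
\end{proof}

\begin{remark}\label{rem-sharper}
If one is willing to use the local theory at $\ell$, the same argument gives, under GRH,
\[
c(E)\le384\log\rad(2N_E)+1738,
\]
which improves both constants of \cite{CS2025}. We must show that \eqref{final} holds
with $m=R$. This is already the case if $\ell\mid N_E$. If $\ell\nmid N_E$, it is enough
to check that $\chi$ is unramified at $\ell$ and that $\chi(\Frob_\ell)=-1$ implies
$\ell\mid a_\ell(E)$. We use the description of $\bar\rho_{E,\ell}$ at $\ell$ in
\cite[\S1.11]{Se1972}, and keep the Cartan subgroup $\mathcal C$ from the proof of Lemma
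\ref{lem-character}.

If $E$ is supersingular at $\ell$, then $\ell\mid a_\ell(E)$ and the image of inertia is
cyclic of order $\ell^2-1$. A generator has nonscalar square, hence nonzero trace, and so
lies in $\mathcal C$. Thus $\chi$ is unramified at $\ell$.

If $E$ is ordinary at $\ell$, then the image $D$ of a decomposition group is triangular
in some basis and contains an element $x$ with eigenvalues $1$ and $2$. Since
$\ell\nmid\#\mathcal C^+$, the group $D$ has no nontrivial unipotent element and is
therefore abelian. As $\tr x\neq0$, the nonscalar element $x$ lies in $\mathcal C$, which
is then its centralizer. Thus $D\subseteq\mathcal C$, and $\chi$ is trivial on the
decomposition group.
\end{remark}

\subsection{An example}

Mayle and Wang consider the non-CM curve
\[
y^2=x^3-198450x-27783000,
\]
which has conductor $2^8\cdot3^5\cdot5^2\cdot7^2$, so that $R=210$. Under GRH, their
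bound \eqref{MW-bound} gives $c(E)\le10914$. Theorem \ref{main-thrm} gives
$c(E)\le7217$, and Remark \ref{rem-sharper} gives $c(E)\le3791$.

\end{document}
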